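\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\usepackage[margin=1.1in]{geometry}

\parskip=\medskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\theenumi}{\alph{enumi}}
\allowdisplaybreaks[1]

\title{Domains of the generators of free L{\'e}vy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

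\begin{abstract}
Anshelevich computed the generators of a free L{\'e}vy process with finite variance on a class of twice differentiable functions. We determine the generators, together with their exact domains, for every free L{\'e}vy process, with no moment assumptions. On $C_0(\R)$ and on $L^p(\R)$, $1<p<\infty$, each generator is closed, and is the maximal realization of a singular integral operator. On $L^p(\R)$ its domain is an explicit weighted space of Sobolev type. The range of $p$ is sharp: there is a process with finite variance none of whose generators is closed on $L^1(\R)$. We also find the domains for all monotone L{\'e}vy processes, and show that the backward equation of a free L{\'e}vy process is well posed.
\end{abstract}

\maketitle

\section{Introduction}

For a classical L{\'e}vy process, the Fourier transform tells us both what the generator is and where it is defined. If $\ell$ is the characteristic exponent, the generator on $L^2(\R)$ is the Fourier multiplier $\ell$, and $f$ belongs to its domain exactly when
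\begin{equation}
\label{Eq:Classical}
\int_{\R} \abs{\ell(\theta)}^2 |\hat f(\theta)|^2 \,d\theta < \infty .
\end{equation}

By a theorem of Biane \cite{Bia98}, the Markov property persists when independence of the increments is replaced by free independence. There are then two notions of a L{\'e}vy process. In the first kind, which is our main subject, the distribution $\mu_{t-s}$ of an increment depends only on its length. The transition operators $\mc{K}_{s,t}$ of such a process depend on both $s$ and $t$, so there is a generator $A_t$ for each time. In the second kind it is the transition operators which are stationary.

The operators $A_t$ were computed by Anshelevich \cite{Ans13} for processes with finite variance. If $\mu_1$ has mean zero and variance one, $\rho$ is its free canonical measure, and $\gamma_t$ is the semicircular distribution of variance $t$, then Theorem~15 of that paper gives
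\begin{equation}
\label{Eq:Anshelevich}
A_t f(x) = \int_{\R} \partial_x \frac{f(x)-f(a)}{x-a} \,d(\rho\boxplus\gamma_t)(a).
\end{equation}
The formula is proved on $C_0(\R)$ for $f$ in $W^\infty = \set{f \in C_0 : f''\in C_0}$, and on $L^p(\R)$ for $f$ in $W^\infty\cap W^{1,p}$. Theorem~16 of the same paper identifies the \emph{closure} of $A_t$ with the generator of a semigroup. It is not decided there whether $A_t$ itself is closed, and neither its domain nor that of its closure is described.

In this paper we settle these questions for all free L{\'e}vy processes. Let $\phi$ be the Voiculescu transform of $\mu_1$, let $F_{\mu_t}$ be the reciprocal Cauchy transform of $\mu_t$, and put $\phi_t = \phi\circ F_{\mu_t}$. The function $\phi_t$ plays the role of $\ell$. It determines a singular integral operator $S_{\phi_t}$, given in \eqref{Eq:S} below, which generalizes \eqref{Eq:Anshelevich}. Our main result, Theorem~\ref{Thm:Main}, states that on $C_0(\R)$ and on $L^p(\R)$, $1<p<\infty$, the generator $A_t$ is closed for every $t\ge0$, and that
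\[
A_t f = \lim_{\eps\to0^+} S_{\phi_t} P_\eps f ,
\]
where $P_\eps$ is the Poisson semigroup, and either side exists if and only if the other one does. On $L^p(\R)$ this happens exactly when a weighted square function of the harmonic extension $\tilde f$ belongs to $L^p$. For $p=2$ the condition reads
\[
\iint_{\C^+} \abs{\phi_t(x+iy)}^2 \, |\nabla^2 \tilde f(x+iy)|^2 \, y \,dx\,dy < \infty,
\]
which is the free counterpart of \eqref{Eq:Classical}. For $t>0$ the answer is simpler (Theorems~\ref{Thm:Sobolev} and~\ref{Thm:Maximal}). The domain in $L^p(\R)$ is
\[
\Bigl\{ f\in L^p(\R) : \ \sup_{y>0} \int_{\R} |\phi_t(x+iy) \, \nabla\tilde f(x+iy)|^p \,dx < \infty \Bigr\},
\]
and in $L^p(\R)$ as well as in $C_0(\R)$ it consists of all $f$ for which the generator formula, read in the sense of distributions, produces an element of the space. For instance, the domain in $L^p(\R)$ contains all of $W^{1,p}$ when the variance is finite. The exclusion of $p=1$ is necessary: Theorem~\ref{Thm:L1} gives a centered process with finite variance for which $A_t$ is not closed on $L^1(\R)$ for any $t$. On $L^1(\R)$ we therefore describe only the closure of $A_t$.

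The closest other work is that of Franz, Hasebe and Schlei{\ss}inger \cite{FHS}. Extending \cite{FM}, they obtained the Feller property and the generator formula on smooth functions for all \emph{monotone} L{\'e}vy processes, and they also computed the transition kernels of general free L{\'e}vy processes. Thus the expression $S_{\phi_t}$ is the expected one, and our contribution is the domain. For free Meixner and $q$-Meixner processes, generator formulas on analytic and on twice differentiable functions, respectively, are due to Bryc \cite{Bryc} and to Bryc and Weso{\l}owski \cite{BW}. Wang \cite{Wang} has recently characterized the classical version of the free Brownian motion by the martingale problem for \eqref{Eq:Anshelevich}.

The main step in the proof is the inequality
\begin{equation}
\label{Eq:Key-intro}
\norm{\mc{K}_{t,t+h} f - f}_p \le C_p \, h \norm{A_t f}_p, \qquad 1<p\le\infty,
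\end{equation}
whose constant does not depend on the process. For a semigroup such an inequality is immediate. Here it is not, since integrating the forward equation brings in the generators at later times, which need not be dominated by $A_t$. For $p<\infty$ we use duality and square functions, a method which goes back to Calder{\'o}n's commutator theorem \cite{Cal}. For $p=\infty$ we use an identity which expresses the quantity to be estimated at one point through its values at the points where the process can jump.

Section~\ref{Section:Preliminaries} fixes the notation and contains some estimates for Pick functions. In Section~\ref{Section:Monotone} we find the domains for monotone L{\'e}vy processes. Section~\ref{Section:Free} contains the proof of \eqref{Eq:Key-intro}, the main theorems, and examples. It also treats processes of the second kind and the non-autonomous Cauchy problem, which was mentioned in \cite{Ans13} as a possible subject of further work. The counterexample on $L^1(\R)$ is in Section~\ref{Section:L1}.

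\section{Preliminaries}
\label{Section:Preliminaries}

\subsection{Generalities and definitions}

Put $E_p = L^p(\R,dx)$ for $1\le p<\infty$ and $E_\infty = C_0(\R)$, and let $p'$ be the conjugate exponent. We write $z=x+iy$ and $\zeta=\xi+i\eta$. Double integrals are taken with respect to area, over $\C^+$ or the indicated part of it. The constants implied by $\lesssim$ and $\sim$ depend only on the exponents involved, while those implied by $O(\cdot)$ may depend on all the fixed data.

For $z\notin\R$ let $r_z$ be the function $a\mapsto 1/(z-a)$ on $\R$. Denote by $\mc{D}$ the set of those linear combinations of the $r_z$ which lie in $E_p$; the last requirement matters only for $p=1$. This space contains the Poisson kernels $e_z = -\frac1\pi\Im r_z$, $z \in \C^+$, and is dense in $E_p$. The harmonic extension of $f$ is
\[
\tilde f(x+iy) = P_y f(x) = \int_{\R} f e_{x+iy} .
\]
Note that $P_\eps r_z = r_{z+i\eps}$ for $z\in\C^+$. We give $W^\infty$ the norm $\norm{f}_\infty+\norm{f''}_\infty$. Since $P_\eps$ maps $E_p$ boundedly into $W^\infty$ and tends strongly to the identity on $W^\infty$, the space $\mc{D}$ is also dense in $W^\infty$.

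\begin{Defn}
As in \cite{Ans13}, the \emph{generator} at time $t$ of a family $\set{\mc{K}_{s,t}}$ of operators on $E_p$ is
\[
A_t f = \lim_{h\to0^+} \frac1h \left(\mc{K}_{t,t+h} f - f\right),
\]
and $\Dom(A_t)$ is the set of all $f\in E_p$ for which this limit exists in norm.
\end{Defn}

For a measure or a function $\nu$, we write $G_\nu(z)=\int r_z \,d\nu$ for the Cauchy transform. For a probability measure $\nu$, we put $F_\nu=1/G_\nu$; recall that $\Im F_\nu(z) \ge y$ and $F_\nu(iy)/(iy)\to1$. Functions such as $F_\nu$ and $\phi$ are extended to $\C^-$ by conjugation. See Section~4.2 of \cite{Ans13} for the following.

\begin{Thm*}
Let $F=F_\nu$. For each $a\in\R$, the function $1/(F-a)$ is the Cauchy transform of a probability measure $\delta_a\triangleright\nu$. The Markov operator
$\mc{K}_F f(a) = \int f \,d(\delta_a\triangleright\nu)$
satisfies $\mc{K}_F r_z = r_{F(z)}$, and is a contraction on $E_p$ for $1\le p\le\infty$.
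\end{Thm*}

\subsection{Hardy spaces}

Let $H^p$ be the Hardy space of $\C^+$. For a function $V$ on $\C^+$, and for $a\in\R$, $\ell>0$, put
\[
\norm{V}_{p,2} = \Bigl\Vert \Bigl( \int_0^\infty \abs{V(\cdot+iy)}^2 y \,dy \Bigr)^{1/2} \Bigr\Vert_p ,
\qquad Q(a,\ell) = [a-\ell,a+\ell]\times(0,\ell].
\]
For $1<p<\infty$, the norms $\norm{\cdot}_{p,2}$ and $\norm{\cdot}_{p',2}$ are dual under the pairing $\iint VWy$. We use the following classical facts, see \cite{Gar,Ste,FS}. In them $1<p<\infty$ unless stated otherwise.
\begin{itemize}
\item[(H1)] (M.~Riesz.) Each $f\in L^p$ is uniquely $u+\bar v$ with $u,v\in H^p$. Moreover $\norm{u}_p+\norm{v}_p\sim\norm{f}_p$ and $\norm{G_f}_{H^p}\lesssim\norm{f}_p$.
\item[(H2)] (Littlewood--Paley.) $\norm{u'}_{p,2}\sim\norm{u}_{H^p}$ for $u\in H^p$. Every analytic $V$ with $\norm{V}_{p,2}<\infty$ is the derivative of a function in $H^p$.
\item[(H3)] For $1\le p\le\infty$, the non-tangential maximal function satisfies $\norm{u^*}_p\lesssim\norm{u}_{H^p}$. Also $y\abs{u'(z)}\lesssim u^*(x)$.
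\item[(H4)] (Carleson.) If $\sigma(Q(a,\ell))\lesssim\ell$ for all $a,\ell$, then $\Vert\tilde f\Vert_{L^p(\sigma)}\lesssim\norm{f}_p$.
\item[(H5)] (Fefferman--Stein.) Let $M$ be the Hardy--Littlewood maximal operator in the variable $x$, and $M_sV=(M\abs{V}^s)^{1/s}$. If $1<s<\min(p,2)$, then $\norm{M_sV}_{p,2}\lesssim\norm{V}_{p,2}$.
\end{itemize}
If $f=u+\bar v$, then $|\nabla\tilde f|\sim\abs{u'}+\abs{v'}$ and $|\nabla^2\tilde f|\sim\abs{u''}+\abs{v''}$. Since $\mc{K}_Fe_z=e_{F(z)}$, the function $u\circ F$ is the Poisson integral of $\mc{K}_F^*u$. Hence for $F=F_\nu$,
\begin{equation}
\label{Eq:Composition}
\norm{u\circ F}_{H^p}\le\norm{u}_{H^p}, \qquad 1\le p\le\infty.
\end{equation}
We also need the reproducing formula of the Bergman space with weight $y$,
\begin{equation}
\label{Eq:Bergman}
\Theta(z_0) = \frac{4}{\pi i}\iint \frac{\Theta(z)}{(z_0-\bar z)^3}\, y \,dx\,dy .
\end{equation}
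It holds for every analytic $\Theta$ for which the integral converges absolutely, as one sees by applying it to $\Theta(z)(iR/(z+iR))^3$ and letting $R\to\infty$.

For $p=\infty$, the next lemma replaces (H2). Let $\Phi$ be analytic on $\C^+$, with $\Phi(x+iy)=O(y^{-2})$ as $y\to\infty$, locally uniformly in $x$. For $\delta>0$ put
\[
I_\delta\Phi(x) = -\frac1\pi\int_\delta^\infty \Re\,\Phi(x+iy)\,dy .
\]
Clearly $\norm{I_\delta\Phi}_1\le\iint\abs{\Phi}$. For real $c$ we have $I_\delta[(z-c)^{-2}]=e_{c+i\delta}$, which has $L^1$ norm one.

\begin{Lemma}
\label{Lemma:Measure}
If $\norm{I_\delta\Phi}_1\le C$ for all $\delta$, then $\Phi(z)=\int r_z^2\,dm$ for a real measure $m$ of total variation at most $C$.
\end{Lemma}

\begin{proof}
The function $G(z)=i\int_0^\infty\Phi(z+is)\,ds$ is analytic, $G'=-\Phi$, and $-\frac1\pi\Im G(x+i\delta)=I_\delta\Phi(x)$. So $-\frac1\pi\Im G$ is the Poisson integral of a real measure $m$ of variation at most $C$. Then $G-G_m$ is constant, and we differentiate.
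\end{proof}

\subsection{Pick functions}

In this subsection $\chi\not\equiv0$ is an analytic function on $\C^+$ whose imaginary part does not change sign. Such a function has no zeros, and $1/\chi$ is of the same type. None of the implied constants depends on $\chi$.

\begin{Lemma}
\label{Lemma:Pick}
Let $a\in\R$ and $\ell>0$.
\begin{enumerate}
\item $\abs{\chi'(z)}\le\abs{\chi(z)}/y$. In particular $\abs{\chi(x+iy)}/y$ is non-increasing in $y$, and the values of $\abs{\chi}$ at points a bounded hyperbolic distance apart are comparable.
\item $\iint_{Q(a,\ell)}\abs{\chi}\lesssim\ell^2\abs{\chi(a+i\ell)}$. In particular $\iint\abs{\chi(z)}\abs{z+i}^{-5}y<\infty$.
\item For $1<s<\infty$ and $0<y\le\ell$,
\[
\Bigl(\frac1\ell\int_{a-\ell}^{a+\ell}\abs{\chi(x+iy)}^{s'}dx\Bigr)^{1/s'}\lesssim(\ell/y)^{1/s}\abs{\chi(a+i\ell)}.
\]
\item Let $\nu$ be a probability measure. Let $\theta$ be analytic and bounded by $1$ on the disc $\abs{z-a}<3\ell$, and real on its real diameter. Then for $0<\delta<\ell$,
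\[
\int_{a-\ell}^{a+\ell}\abs{\int_\delta^\ell\Re\,(\theta\chi G_\nu)(x+iy)\,dy}dx\lesssim\ell\abs{\chi(a+i\ell)}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from the Schwarz--Pick lemma. For the other parts we may assume that $a=0$, $\ell=1$, $\abs{\chi(i)}=1$ and $\Im\chi\ge0$. In the Nevanlinna representation
\[
\chi(z)=c_0+c_1z+\int_{\R}\frac{1+bz}{b-z}\,\frac{d\tau(b)}{1+b^2}
\]
we then have $\abs{c_0}\le1$ and $c_1+\int(1+b^2)^{-1}d\tau\le1$. Therefore on $Q(0,1)$,
\[
\chi(z)=\int_{[-2,2]}\frac{d\tau(b)}{b-z}+\chi_0(z),\qquad \tau([-2,2])\le5,\quad\abs{\chi_0}\lesssim1 .
\]
The estimates in (b) and (c) follow by Minkowski's inequality. The last claim in (b) follows by summing over dyadic $\ell\ge1$, since $\abs{\chi(i\ell)}\le\ell\abs{\chi(i)}$.

For (d), note that $\iint_{Q(0,1)}\abs{G_\nu}\lesssim1$, and that $\abs{\theta(z)-\theta(b)}\lesssim\abs{z-b}$ for $\abs{z},\abs{b}\le2$. So we may replace $\theta\chi$ by $\int_{[-2,2]}\theta(b)(b-z)^{-1}d\tau(b)$. As $\theta(b)$ is real, it remains to consider the functions
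\[
\frac1{(z-b)(z-c)}=\int_0^1\frac{ds}{(z-sb-(1-s)c)^2},\qquad b,c\in\R .
\]
For these, $I_\delta-I_1$ has $L^1$ norm at most $2$.
\end{proof}

\begin{Lemma}
\label{Lemma:Carleson}
For $C>0$ let $L=\set{z: y\abs{\chi(z)}\le C}$. Then $\iint_{L\cap Q(a,\ell)}\abs{\chi}\lesssim C\ell$ for all $a,\ell$.
\end{Lemma}

\begin{proof}
Apply the Vitali covering lemma to the intervals $[x-y,x+y]$, $z\in L\cap Q(a,\ell)$. We get points $z_j$ of this set, with disjoint intervals, such that the interval of any $z$ meets that of some $z_j$ with $y\le2y_j$. Then $\sum y_j\le2\ell$, and the boxes $Q(x_j,3y_j)$ cover $L\cap Q(a,\ell)$. By Lemma~\ref{Lemma:Pick}(a,b), the integral of $\abs{\chi}$ over the $j$th box is $\lesssim y_j^2\abs{\chi(z_j)}\le Cy_j$.
\end{proof}

\begin{Lemma}
\label{Lemma:Average}
Define
\[
T_\chi V(a+i\ell)=\frac1{\ell^3\abs{\chi(a+i\ell)}}\iint_{Q(a,\ell)}\abs{\chi V}\,y\,dx\,dy .
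\]
Then $\norm{T_\chi V}_{p,2}\lesssim\norm{V}_{p,2}$ for $1<p<\infty$.
\end{Lemma}

\begin{proof}
Fix $1<s<\min(p,2)$. By H{\"o}lder's inequality on horizontal lines and Lemma~\ref{Lemma:Pick}(c),
\[
\ell\,T_\chi V(a+i\ell)\lesssim\int_0^\ell(y/\ell)^{1-1/s}\,y\,M_sV(a+iy)\,\frac{dy}y .
\]
The right-hand side is a convolution with an integrable function on the multiplicative group $(0,\infty)$. Apply Young's inequality in $L^2(d\ell/\ell)$, and then (H5).
\end{proof}

\section{Monotone L{\'e}vy processes}
\label{Section:Monotone}

Let $\mc{N}$ be the set of analytic functions $\phi\not\equiv0$ from $\C^+$ to $\C^-\cup\R$ such that $\phi(iy)/y\to0$ as $y \to \infty$. (The function $\phi\equiv0$ corresponds to the zero process, which we ignore.) Equivalently,
\begin{equation}
\label{Eq:Nevanlinna}
\phi(z)=\alpha_0+\int_{\R}\Bigl(\frac1{z-a}+\frac a{1+a^2}\Bigr)d\rho(a),\qquad \alpha_0\in\R,\quad \rho \ge 0, \quad\int_{\R}\frac{d\rho(a)}{1+a^2}<\infty .
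\end{equation}
We always write $\psi=1/\phi$. For $f\in W^\infty$ define
\begin{equation}
\label{Eq:S}
S_\phi f(x)=\alpha_0f'(x)+\int_{\R}\Bigl(\partial_x\frac{f(x)-f(a)}{x-a}+\frac a{1+a^2}f'(x)\Bigr)d\rho(a).
\end{equation}
By Taylor's formula, the integrand is $O((1+a^2)^{-1})\norm{f}_{W^\infty}$, locally uniformly in $x$. So if $f_n\to f$ in $W^\infty$, then $S_\phi f_n\to S_\phi f$ locally uniformly. A direct computation gives
\[
S_\phi r_z=\phi(z)\,r_z^2 .
\]

See \cite{FHS} for the following result.

\begin{Thm*}
For $\phi\in\mc{N}$, the equation $\partial_s\Psi_s=-\phi\circ\Psi_s$, $\Psi_0(z)=z$, defines a composition semigroup of reciprocal Cauchy transforms of probability measures. Every non-trivial continuous semigroup of such transforms arises in this way.
\end{Thm*}

The operators $\mc{L}_s=\mc{K}_{\Psi_s}$ are the transition operators of a monotone L{\'e}vy process. They form a contraction semigroup on each $E_p$. Since $\mc{L}_sr_z=r_{\Psi_s(z)}$, this semigroup is strongly continuous, and its generator $B_\phi$ agrees with $S_\phi$ on $\mc{D}$. Being dense and invariant, $\mc{D}$ is a core for $B_\phi$ \cite[Proposition~II.1.7]{EN}.

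\begin{Lemma}
\label{Lemma:Dynkin}
If $f\in W^\infty\cap E_p$ and $S_\phi f\in E_p$, then $f\in\Dom(B_\phi)$ and $B_\phi f=S_\phi f$.
\end{Lemma}

\begin{proof}
Let $Y$ be the c{\`a}dl{\`a}g Markov process of the conservative Feller semigroup $\set{\mc{L}_s}$, and $\sigma_n$ its exit time from $(-n,n)$. Dynkin's formula
\[
\mathbb{E}_x f(Y_{s\wedge\sigma_n})-f(x)=\mathbb{E}_x\int_0^{s\wedge\sigma_n}S_\phi f(Y_v)\,dv
\]
holds on $\mc{D}$, and so by density on $W^\infty$. For our $f$, the function $\int_0^s\mc{L}_v\abs{S_\phi f}dv$ lies in $E_p$, and is therefore finite almost everywhere. Letting $n\to\infty$, dominated convergence gives $\mc{L}_sf-f=\int_0^s\mc{L}_vS_\phi f\,dv$.
\end{proof}

Let $\mc{D}^+$ be the span of the $r_z$ with $z\in\C^+$. For $1<p<\infty$, this is a dense subspace of $\set{\bar v : v \in H^p}$, and $B_\phi$ maps it into the latter space. If $f\in\mc{D}^+$, then $\tilde f(z)=f(\bar z)$. All our operators commute with complex conjugation. So by (H1), it suffices to prove the $L^p$ estimates below for $f=\bar v$, $v \in H^p$.

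The first half of the next proof is a weighted estimate for the Bergman projection, in the spirit of B{\'e}koll{\'e} and Bonami \cite{BB}.

\begin{Prop}
\label{Prop:Square}
Let $1<p<\infty$.
\begin{enumerate}
\item $\Vert\phi\,\nabla^2\tilde f\Vert_{p,2}\lesssim\norm{B_\phi f}_p$ for $f\in\mc{D}$.
\item $\norm{S_\phi P_\eps f}_p\lesssim\Vert\phi\,\nabla^2\tilde f\Vert_{p,2}$ for all $f\in L^p$ and $\eps>0$.
\end{enumerate}
\end{Prop}

\begin{proof}
For (a), let $f=\sum c_jr_{z_j}\in\mc{D}^+$, and put
\[
V(z)=(B_\phi f)'(\bar z)=\sum\frac{2c_j\phi(z_j)}{(z_j-\bar z)^3}.
\]
By (H2), $\norm{V}_{p,2}\sim\norm{B_\phi f}_p$. By Lemma~\ref{Lemma:Pick}(b), we may apply \eqref{Eq:Bergman} to $\Theta(z)=\psi(z)(z-\bar\zeta)^{-3}$. This gives
\[
f''(\bar\zeta)=\sum2c_j\phi(z_j)\Theta(z_j)=\frac4{\pi i}\iint\frac{\psi(z)V(z)}{(z-\bar\zeta)^3}\,y\,dx\,dy .
\]
The box $Q(a,\ell)$ contains both $z$ and $\zeta$ if $\ell\ge2|z-\bar\zeta|$ and $\abs{a-x}\le\ell/2$. Hence
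\[
|z-\bar\zeta|^{-3}\le24\iint\chf{Q(a,\ell)}(z)\,\chf{Q(a,\ell)}(\zeta)\,\ell^{-5}\,da\,d\ell .
\]
Since $\phi\psi=1$, it follows that for any $W\ge0$,
\[
\iint|\phi(\zeta)f''(\bar\zeta)|\,W(\zeta)\,\eta\,d\xi\,d\eta
\lesssim\iint (T_\phi W\cdot T_\psi V)(a+i\ell)\,\ell\,da\,d\ell
\lesssim\norm{W}_{p',2}\norm{V}_{p,2},
\]
by Lemma~\ref{Lemma:Average}. This proves (a).

For (b), let $k\in C_c(\R)$, $u=G_k$, and $\Theta(z)=(\phi u')(z+i\eps)$. We claim that for $v\in H^p$,
\begin{equation}
\label{Eq:Pairing}
\int_{\R}k\,S_\phi P_{2\eps}\bar v=-\frac2{\pi i}\iint\Theta(z)\,\overline{v''(z+i\eps)}\,y\,dx\,dy .
\end{equation}
For $\bar v=r_{z_0}$ the left-hand side is $-\Theta(z_0+i\eps)$, and the claim is formula \eqref{Eq:Bergman}. That formula applies by Lemma~\ref{Lemma:Pick}(b), since $u'(z+i\eps)=O(\abs{z+i}^{-2})$. It remains to check that both sides are continuous in $v\in H^p$. This is clear for the left-hand side. For the right-hand side, \eqref{Eq:Nevanlinna} gives
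\[
\abs{\phi(z)}\le\abs{\alpha_0}+\int_{\R}\Bigl(\abs{z}+\frac{\abs{1+z^2}}{\abs{z-a}}\Bigr)\frac{d\rho(a)}{1+a^2},
\]
so that $\norm{\Theta(\cdot+iy)}_{p'}=O((1+y)^{-1/p})$. Also $\norm{v''(\cdot+iy)}_p\lesssim y^{-2}\norm{v}_p$, and continuity follows from H{\"o}lder's inequality.

The right-hand side of \eqref{Eq:Pairing} is bounded by $\iint\abs{u'}\abs{\phi v''}y\lesssim\norm{k}_{p'}\norm{\phi v''}_{p,2}$, which proves (b).
\end{proof}

\begin{Prop}
\label{Prop:Poisson}
For $1<p\le\infty$, $f\in\mc{D}$ and $\eps>0$, we have $\norm{S_\phi P_\eps f}_p\lesssim\norm{B_\phi f}_p$.
\end{Prop}

\begin{proof}
For $p<\infty$, combine the two parts of Proposition~\ref{Prop:Square}. For $p=\infty$, after an affine change of variable it suffices to estimate $S_\phi P_1f(0)$. Put $R(z)=\phi(z+i)/\phi(z)$. By Lemma~\ref{Lemma:Pick}(a,b), $\abs{R(z)-1}\le1/y$ for $y\ge1$, and $\iint_{Q(n,1)}\abs{R}\lesssim1$ for every integer $n$. So
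\[
\iint\abs{R(z)-1}\abs{z+i}^{-2}\lesssim1 .
\]
Since $I_\delta[(z+i)^{-2}]$ is a Poisson kernel, Lemma~\ref{Lemma:Measure} provides a real measure $m$, of variation $\lesssim1$, with $R(z)(z+i)^{-2}=\int r_z^2\,dm$. Multiplied by $\phi(z)$, this says that $S_\phi P_1f(0)=\int B_\phi f\,dm$ for $f=r_z$, $z\in\C^+$. By conjugation and linearity the same holds on $\mc{D}$.
\end{proof}

\begin{Thm}
\label{Thm:Monotone}
Let $\phi\in\mc{N}$, $1<p\le\infty$, and $f\in E_p$.
\begin{enumerate}
\item $f\in\Dom(B_\phi)$ if and only if $S_\phi P_\eps f$ converges in $E_p$ as $\eps\to0^+$. The limit is then $B_\phi f$.
\item For $p<\infty$, $f\in\Dom(B_\phi)$ if and only if $\Vert\phi\,\nabla^2\tilde f\Vert_{p,2}<\infty$. In that case $\norm{B_\phi f}_p\sim\Vert\phi\,\nabla^2\tilde f\Vert_{p,2}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $f\in\Dom(B_\phi)$, and let $f_n\in\mc{D}$ converge to $f$ in the graph norm. Then $S_\phi P_\eps f_n$ converges pointwise to $S_\phi P_\eps f$, and is Cauchy in $E_p$ by Proposition~\ref{Prop:Poisson}. So that proposition extends to $\Dom(B_\phi)$. By Fatou's lemma, so does Proposition~\ref{Prop:Square}(a). The convergence $S_\phi P_\eps f\to B_\phi f$ is clear on the core $\mc{D}$, and extends to $\Dom(B_\phi)$ by the uniform bound.

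Conversely, if $S_\phi P_\eps f\in E_p$, then it equals $B_\phi P_\eps f$ by Lemma~\ref{Lemma:Dynkin}. Since $P_\eps f\to f$ and $B_\phi$ is closed, this completes the proof of (a). If the norm in (b) is finite, then by Proposition~\ref{Prop:Square}(b), $B_\phi P_\eps f$ converges weakly in $L^p$ along a sequence $\eps\to0$. The graph of $B_\phi$ is weakly closed, so $f\in\Dom(B_\phi)$, with the required bound.
\end{proof}

\section{Free L{\'e}vy processes}
\label{Section:Free}

\subsection{Background}

Let $\set{X(t)}$ be a free L{\'e}vy process of the first kind. That is, $X(0)=0$, the increments are freely independent, and $X(t)-X(s)$ has distribution $\mu_{t-s}$, where $\set{\mu_t}$ is a weakly continuous free convolution semigroup. Write $F_t=F_{\mu_t}$. We need two results from free probability, Theorem~5.10 of \cite{BV} and Theorem~3.1 of \cite{Bia98}.

\begin{Thm*}
Non-trivial semigroups $\set{\mu_t}$ correspond bijectively to functions $\phi\in\mc{N}$, through
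\[
F_t(z)+t\,\phi(F_t(z))=z,\qquad z\in\C^+ .
\]
The transition operators of the process are $\mc{K}_{s,t}=\mc{K}_{F_{s,t}}$, where $F_{s,t}$ is the reciprocal Cauchy transform determined by $F_t=F_s\circ F_{s,t}$.
\end{Thm*}

With $\rho$ as in \eqref{Eq:Nevanlinna}, put
\[
J(w)=-\frac{\Im\phi(w)}{\Im w}=\int_{\R}\frac{d\rho(a)}{\abs{w-a}^2}.
\]
As in \cite{Bia97}, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{Eq:CS}
\abs{\phi(w)-\phi(w')}\le\sqrt{J(w)J(w')}\,\abs{w-w'} .
\end{equation}
The imaginary part of $w+t\phi(w)$ is $(1-tJ(w))\Im w$. By \eqref{Eq:CS}, it follows that $F_t(z)$ is the only solution $w\in\C^+$ of $w+t\phi(w)=z$, and that $F_t$ maps $\C^+$ conformally onto $\set{tJ<1}$. Following \cite{HSS}, we call $F_t$ the \emph{nonlinear resolvent} of $t\phi$.

\begin{Lemma}
\label{Lemma:Restart}
The function $\phi_t=\phi\circ F_t$ belongs to $\mc{N}$, and $F_{t,t+h}$ is the nonlinear resolvent of $h\phi_t$.
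\end{Lemma}

\begin{proof}
The first claim holds because $t\phi_t(z)=z-F_t(z)$. Let $w=F_{t,t+h}(z)$ and $w_1=F_t(w)=F_{t+h}(z)$. Then $w=w_1+t\phi(w_1)$ and $z=w_1+(t+h)\phi(w_1)$, so $z=w+h\phi_t(w)$.
\end{proof}

\begin{Remark}
\label{Remark:Variance}
We have $\phi_t(z)=\phi(z-t\phi_t(z))$, so $\phi_t$ solves the complex Burgers equation $\partial_t\phi_t+\phi_t\phi_t'=0$. If $\mu_1$ has mean $\alpha$ and variance one, then $\phi=\alpha+G_\rho$ with $\rho$ a probability measure, and $\phi_t(z)=\alpha+G_{\rho\boxplus\gamma_t}(z-\alpha t)$ by \cite{Bia97}. Thus
\[
S_{\phi_t}f(x)=\alpha f'(x)+\int_{\R}\partial_x\frac{f(x)-f(a)}{x-a}\,d(\rho\boxplus\gamma_t\boxplus\delta_{\alpha t})(a),
\]
which for $\alpha=0$ is \eqref{Eq:Anshelevich}. The translation by $\alpha t$ is missing from the formula in the arXiv version of \cite{Ans13}; compare \cite{Ans15}, where it appears.
\end{Remark}

\subsection{Transition operators}

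In this subsection $\phi\in\mc{N}$ is arbitrary and $F$ is its nonlinear resolvent. We compare $\mc{K}_F-I$ with $B_\phi$. Put
\[
q(z)=\frac{\phi(F(z))}{\phi(z)}=\psi(z)\,(z-F(z)).
\]
Call a point $z$ \emph{high} if $\abs{\phi(z)}\le y/100$, and \emph{low} otherwise. By Lemma~\ref{Lemma:Pick}(a), there is a locally bounded function $\lambda\ge0$ such that $z$ is high exactly when $y\ge\lambda(x)$.

\begin{Lemma}
\label{Lemma:Geometry}
Let $z\in\C^+$ and $a\in\R$.
\begin{enumerate}
\item If $z$ is high, then $\abs{q(z)}\le10/9$ and $\abs{F(z)-z}\le y/90$.
\item $\abs{F(z)-z}\le\frac15\max(\abs{z-a},\lambda(a))$.
\item If $\ell\ge\lambda(a)$, then $\iint_{\abs{z-a}<\ell}\abs{q}\lesssim\ell^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $w=F(z)$, and let $z'$ be high. Then $J(w)<1$ and $J(z')\le1/100$. So by \eqref{Eq:CS},
$\abs{w-z}=\abs{\phi(w)}\le\abs{\phi(z')}+\frac1{10}(\abs{w-z}+\abs{z-z'})$, that is,
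\[
\abs{w-z}\le\tfrac{10}9\abs{\phi(z')}+\tfrac19\abs{z-z'} .
\]
For (a), take $z'=z$. For (b), take $z'=a+i\ell$ with $\ell=\max(\abs{z-a},\lambda(a))$, and note that $\abs{z-z'}\le\sqrt2\,\ell$. In (c), the high points are covered by (a). At the low points $\abs{q}\le\ell\abs{\psi}$ by (b), and Lemma~\ref{Lemma:Carleson} applies to $\psi$.
\end{proof}

\begin{Prop}
\label{Prop:Key-p}
For $1<p<\infty$ and $f\in\mc{D}$, we have $\norm{\mc{K}_Ff-f}_p\lesssim\norm{B_\phi f}_p$.
\end{Prop}

\begin{proof}
We may assume that $f=\sum c_jr_{z_j}\in\mc{D}^+$. Let $k\in L^{p'}$, $u=G_k$, and $v=u\circ F-u$. By \eqref{Eq:Composition}, $\norm{v}_{H^{p'}}\le2\norm{u}_{H^{p'}}\lesssim\norm{k}_{p'}$. We will show that
\begin{equation}
\label{Eq:Dual}
\norm{\psi v}_{p',2}\lesssim\norm{k}_{p'} .
\end{equation}
Granting this, (H2) gives $U$ with $U'=\psi v$ and $\norm{U}_{H^{p'}}\lesssim\norm{k}_{p'}$. The proposition then follows from
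\[
\int_{\R}k\,(\mc{K}_Ff-f)=\sum c_jv(z_j)=\sum c_j\phi(z_j)U'(z_j)=\frac1{2\pi i}\int_{\R}U\,B_\phi f .
\]

At a high point $z$, Lemma~\ref{Lemma:Geometry}(a) and the mean value property give
\[
\abs{\psi(z)v(z)}\lesssim\sup_{\abs{\zeta-z}\le y/90}\abs{u'(\zeta)}\lesssim y^{-2}\iint_{\abs{\zeta-z}<y/2}\abs{u'}\lesssim T_1u'(x+2iy).
\]
By Lemma~\ref{Lemma:Average} with $\chi=1$ and (H2), the contribution of the high points satisfies \eqref{Eq:Dual}.

At a low point $y\abs{\psi(z)}<100$. Therefore
\[
\int_0^{\lambda(x)}\abs{\psi v}^2y\,dy\le100\,v^*(x)\,g(x),\qquad g(x)=\int_0^{\lambda(x)}\abs{\psi v}(x+iy)\,dy .
\]
By (H3) and the Cauchy--Schwarz inequality, it suffices to show that $\norm{g}_{p'}\lesssim\norm{v}_{H^{p'}}$. Bound $\abs{\psi v}(z)$ by its average over the disc $\abs{\zeta-z}<y/2$. For low $z$, this disc lies in $L=\set{\zeta:\eta\abs{\psi(\zeta)}\le C}$ with an absolute constant $C$, by Lemma~\ref{Lemma:Pick}(a). On it $y\sim\eta$ and $\abs{x-\xi}<\eta$. So for $0\le g_1\in L^p$, Fubini's theorem gives
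\[
\int_{\R}g\,g_1\lesssim\iint_L\abs{v}\,\tilde g_1\abs{\psi}\lesssim\norm{v}_{H^{p'}}\norm{g_1}_p .
\]
The last step uses H{\"o}lder's inequality and (H4), which applies to the measure $\chf{L}\abs{\psi}\,d\xi\,d\eta$ by Lemma~\ref{Lemma:Carleson}.
\end{proof}

\begin{Prop}
\label{Prop:Key-infty}
For $f\in\mc{D}$, we have $\norm{\mc{K}_Ff-f}_\infty\lesssim\norm{B_\phi f}_\infty$.
\end{Prop}

\begin{proof}
Replacing $\phi$ by $\phi-i\eps$ replaces $F(z)$ by $F(z+i\eps)$. For a fixed $f\in\mc{D}$, both sides of the inequality are continuous in $\eps\ge0$. So we may assume that $\inf\abs{\phi}>0$. Then $\lambda(a)>0$ and $\lambda(a)\abs{\psi(a+i\lambda(a))}=100$ for all $a$. Write $w=F(z)$, and for $a\in\R$ put
\[
\Phi_a(z)=\psi(z)\Bigl(\frac1{w-a}-\frac1{z-a}\Bigr)=\frac{q(z)}{(z-a)(w-a)} .
\]
The first expression is $\psi$ times a difference of Cauchy transforms of probability measures, so Lemma~\ref{Lemma:Pick}(d) applies to it.

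\textbf{Step 1. Reductions.}
It suffices to show that $\norm{I_\delta\Phi_a}_1\lesssim1$ for all $a$ and $\delta$. Indeed, Lemma~\ref{Lemma:Measure} then gives real measures $m_a$ of variation $\lesssim1$ with $\Phi_a(z)=\int r_z^2\,dm_a$. This means that $\mc{K}_Ff(a)-f(a)=\int B_\phi f\,dm_a$ for $f=r_z$, $z\in\C^+$, and hence for all $f\in\mc{D}$.

Fix $\delta>0$ and a bounded interval $W$, and put
\[
\Lambda=\sup_{a\in\R}\int_W\abs{I_\delta\Phi_a(x)}dx .
\]
This number is finite, since $\abs{\Phi_a}\le\abs{q}/y^2$ and $q$ is bounded on $W\times[\delta,\infty)$. We will prove that $\Lambda\le C+\Lambda/2$ with an absolute constant $C$.

By Lemma~\ref{Lemma:Pick}(a), there is an absolute constant $\kappa\in(0,1/100)$ such that, whenever $\abs{\phi(i)}\le\kappa$, all points of
\[
\Gamma=\set{z:\abs{z}\ge1,\ y\ge\abs{z}/9}
\]
are high. Given $a_0\in\R$, choose $\ell$ with $\abs{\phi(a_0+i\ell)}=\kappa\ell$, and replace $\phi(z)$ by $\phi(a_0+\ell z)/\ell$. If $\delta$ and $W$ are transformed accordingly, $\Lambda$ does not change. So it is enough to bound $\int_W\abs{I_\delta\Phi_0}$ by $C+\Lambda/2$, assuming that $\abs{\phi(i)}=\kappa$. Under this assumption,
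\[
\lambda(0)\le1,\qquad\lambda(a)\le\abs{a}/8\quad\text{for }\abs{a}\ge1 .
\]

\textbf{Step 2. The interval $\abs{x}\le2$.}
The contribution of the box $Q(0,2)$ is $\lesssim\abs{\psi(2i)}\lesssim1$, by Lemma~\ref{Lemma:Pick}(d) with $\theta=1$. The points above this box lie in $\Gamma$, so that $\abs{\Phi_0}\lesssim y^{-2}$ there. Thus $\int_{-2}^2\abs{I_\delta\Phi_0}\lesssim1$.

\textbf{Step 3. An identity.}
In \eqref{Eq:Nevanlinna} we now have $\abs{\alpha_0}\le\kappa$ and $\int(1+a^2)^{-1}d\rho\le\kappa$. Let $d\Pi(a)=\chf{\abs{a}>1}\,a^{-2}\,d\rho(a)$, so that $\Pi(\R)\le2\kappa$. Then
\[
\frac{\phi(z)}z=\omega(z)+\int\frac a{z-a}\,d\Pi(a),\qquad
\omega(z)=\frac1z\Bigl(c+\int_{[-1,1]}\frac{d\rho(a)}{z-a}\Bigr),
\]
where $\abs{c}\le2\kappa$. Since $\Phi_0(z)=\frac{\psi(z)}z\cdot\frac{\phi(w)}w$ and $\frac1{z^2}=\frac{\psi(z)}z\cdot\frac{\phi(z)}z$, we obtain
\begin{equation}
\label{Eq:Identity}
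\Phi_0(z)=\frac1{z^2}+\frac{\psi(z)}z\bigl(\omega(w)-\omega(z)\bigr)+\int\frac az\,\Phi_a(z)\,d\Pi(a).
\end{equation}
We apply $I_\delta$ and integrate the absolute value over $W'=W\setminus[-2,2]$. The first term contributes at most $1$. For $\abs{z}\ge2$ we have $\abs{w-z}\le\abs{z}/5$ by Lemma~\ref{Lemma:Geometry}(b), so the second term is $\lesssim\abs{q(z)}\abs{z}^{-3}$. By Lemma~\ref{Lemma:Geometry}(c), summed over dyadic annuli, its contribution is $\lesssim1$. In the third term $I_\delta$ may be moved under the integral, because $\abs{a\Phi_a/z}\le2\abs{q}/y^2$. As $\Pi(\R)\le1/2$, it remains to show that for $\abs{a}>1$,
\begin{equation}
\label{Eq:Jump}
\int_{W'}\abs{I_\delta\Bigl[\frac az\,\Phi_a\Bigr]}dx\le\Lambda+C .
\end{equation}

\textbf{Step 4. Proof of \eqref{Eq:Jump}.}
By Lemma~\ref{Lemma:Geometry}(b),
\begin{equation}
\label{Eq:Far}
\abs{\Phi_a(z)}\lesssim\abs{q(z)}\abs{z-a}^{-2}\qquad\text{for }\abs{z-a}\ge\lambda(a).
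\end{equation}
Let $W_a=\set{x:\abs{x-a}\le\abs{a}/2}$. If $x\notin W_a$, then \eqref{Eq:Far} applies, and $\abs{z-a}\gtrsim\abs{z}+\abs{a}$. By Lemma~\ref{Lemma:Geometry}(c) at the point $0$, the contribution of $W'\setminus W_a$ is
\[
\lesssim\iint_{\abs{z}\ge2}\frac{\abs{a}\abs{q(z)}}{\abs{z}(\abs{z}+\abs{a})^2}\lesssim\sum_{n\ge1}\frac{2^n\abs{a}}{(2^n+\abs{a})^2}\lesssim1 .
\]
Over $W_a$ we write $\frac az\Phi_a=\Phi_a-\theta\Phi_a$, with $\theta(z)=(z-a)/z$. The term $\Phi_a$ contributes at most $\Lambda$. For $\theta\Phi_a$, we divide the strip above $W_a$ into three parts.
\begin{itemize}
\item The box $Q(a,\lambda(a))$. Since $\lambda(a)\le\abs{a}/8$, the function $\theta$ satisfies the hypotheses of Lemma~\ref{Lemma:Pick}(d). The contribution is $\lesssim\lambda(a)\abs{\psi(a+i\lambda(a))}=100$.
\item The remaining points with $y\le\abs{a}$. Here $\lambda(a)\le\abs{z-a}\le2\abs{a}$, and $\abs{\theta\Phi_a}\lesssim\abs{q}/(\abs{a}\abs{z-a})$ by \eqref{Eq:Far}. By Lemma~\ref{Lemma:Geometry}(c), summed over dyadic annuli centered at $a$, the area integral is $\lesssim1$.
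\item The points with $y>\abs{a}$. They lie in $\Gamma$, so $\abs{\theta\Phi_a}\lesssim y^{-2}$, and the area integral is $\lesssim1$.
\end{itemize}
This proves \eqref{Eq:Jump}. Hence $\Lambda\lesssim1$, uniformly in $W$ and $\delta$.
\end{proof}

\subsection{Free L{\'e}vy processes of the first kind}

We return to the process $\set{X(t)}$ and its generators. In the finite variance case, the following lemma is part of Theorem~16 of \cite{Ans13}.

\begin{Lemma}
\label{Lemma:Closure}
On $E_p$, $1\le p\le\infty$, we have $\mc{D}\subset\Dom(A_t)$ and $\overline{A_t}=B_{\phi_t}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{Lemma:Restart}, $(F_{t,t+h}(z)-z)/h\to-\phi_t(z)$. Hence $A_t=B_{\phi_t}$ on $\mc{D}$. Since the $\mc{K}_{t,t+h}$ are contractions, $\norm{f}\le\norm{(I-A_t)f}$ on $\Dom(A_t)$. Given $f\in\Dom(A_t)$, choose $f_n$ in the core $\mc{D}$ with $(I-B_{\phi_t})f_n\to(I-A_t)f$. The last inequality shows that $f_n\to f$. So $f\in\Dom(B_{\phi_t})$ and $B_{\phi_t}f=A_tf$.
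\end{proof}

\begin{Thm}
\label{Thm:Main}
Let $\set{X(t)}$ be any free L{\'e}vy process of the first kind, $t\ge0$, and $1<p\le\infty$. Let $A_t$ be its generator on $E_p$, and $f\in E_p$.
\begin{enumerate}
\item $A_t$ is closed and equals $B_{\phi_t}$. For $f\in\Dom(A_t)$ and all $h>0$,
\[
\norm{\mc{K}_{t,t+h}f-f}_p\lesssim h\norm{A_tf}_p .
\]
\item $f\in\Dom(A_t)$ if and only if $S_{\phi_t}P_\eps f$ converges in $E_p$ as $\eps\to0^+$, and the limit is then $A_tf$. If $f\in W^\infty$, this happens if and only if $S_{\phi_t}f\in E_p$, and then $A_tf=S_{\phi_t}f$.
\item For $p<\infty$, $f\in\Dom(A_t)$ if and only if $\Vert\phi_t\nabla^2\tilde f\Vert_{p,2}<\infty$, and in that case
\[
\norm{A_tf}_p\sim\Bigl\Vert\Bigl(\int_0^\infty|\phi_t\nabla^2\tilde f|^2(\cdot+iy)\,y\,dy\Bigr)^{1/2}\Bigr\Vert_p .
\]
\end{enumerate}
All the constants depend only on $p$.
\end{Thm}

\begin{proof}
Apply Propositions~\ref{Prop:Key-p} and~\ref{Prop:Key-infty} to $h\phi_t$. By Lemma~\ref{Lemma:Restart},
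\[
\norm{h^{-1}(\mc{K}_{t,t+h}f-f)}_p\lesssim\norm{B_{\phi_t}f}_p
\]
on $\mc{D}$, and therefore on $\Dom(B_{\phi_t})$. So the difference quotients are uniformly bounded operators from $\Dom(B_{\phi_t})$, with the graph norm, to $E_p$. They converge to $B_{\phi_t}$ on the core $\mc{D}$, and so on the whole domain. Together with Lemma~\ref{Lemma:Closure}, this proves (a). Parts (b) and (c) now follow from Theorem~\ref{Thm:Monotone}. For the second sentence of (b), use Lemma~\ref{Lemma:Dynkin} and the fact that $S_{\phi_t}P_\eps f\to S_{\phi_t}f$ locally uniformly for $f\in W^\infty$.
\end{proof}

\subsection{Domains at positive times}

For $t>0$ the function $\phi_t$ is more regular than a general element of $\mc{N}$. The convexity property in the next proof is a half-plane version of one found in \cite{ESS} for nonlinear resolvents on the disc.

\begin{Lemma}
\label{Lemma:Regular}
Let $t>0$. Then $\phi_t(z)=O(1+\abs{z})$ on $\C^+$, and
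\begin{equation}
\label{Eq:Variation}
\int_0^y\abs{\phi_t'(x+i\eta)}d\eta\lesssim\abs{\phi_t(x+iy)}+y/t .
\end{equation}
\end{Lemma}

\begin{proof}
Let $w=F_t(z)$ and $w'=F_t(z')$. By \eqref{Eq:CS}, and since $tJ(w')<1$,
\begin{equation}
\label{Eq:Expansion}
\abs{z-z'}\ge\bigl(1-\sqrt{tJ(w)}\bigr)\abs{w-w'}\ge\frac{1-tJ(w)}2\abs{w-w'}=\frac y{2\,\Im w}\abs{w-w'} .
\end{equation}
Taking $z=i$ shows that $F_t$, and so $\phi_t$, grows at most linearly.

Next, $J(w)=\int(\abs{w}^2-2a\,\Re w+a^2)^{-1}d\rho(a)$ is a convex function of $(\Re w,\abs{w}^2)$. In these coordinates the hyperbolic geodesics of $\C^+$ are straight lines. So the domain $F_t(\C^+)=\set{tJ<1}$ contains the geodesic arc from $w$ to $w'$, whose Euclidean length is at most $\frac\pi2\abs{w-w'}$. The Gehring--Hayman theorem \cite[Theorem~4.20]{Pom} states that the image of a geodesic arc under a conformal map is, up to an absolute factor, no longer than any curve in the image domain with the same endpoints. Taking $z'=x+iy'$ with $y'<y$, and using \eqref{Eq:Expansion}, we get
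\[
\int_{y'}^y\abs{F_t'(x+i\eta)}d\eta\lesssim\abs{w-w'}\le2\,\Im w\le2\,(y+t\abs{\phi_t(z)}).
\]
Since $t\phi_t'=1-F_t'$, this implies \eqref{Eq:Variation}.
\end{proof}

\begin{Thm}
\label{Thm:Sobolev}
Let $t>0$, $1<p<\infty$, and $f\in L^p$. Put
\[
[f]_t=\sup_{y>0}\Vert(\phi_t\nabla\tilde f)(\cdot+iy)\Vert_p .
\]
Then $f\in\Dom(A_t)$ if and only if $[f]_t<\infty$, and in that case
\[
\norm{A_tf}_p\lesssim[f]_t\lesssim\norm{A_tf}_p+t^{-1}\norm{f}_p .
\]
\end{Thm}

\begin{proof}
Let $g=t\phi_t$. By Theorem~\ref{Thm:Main}(c) and (H1), it suffices to show that for $v\in H^p$,
\[
\norm{gv''}_{p,2}\lesssim\norm{gv'}_{H^p}\lesssim\norm{gv''}_{p,2}+\norm{v}_p .
\]
Suppose that $V=gv'\in H^p$. Since $-\pi\le\arg g\le0$, the function $\omega=\exp(i\log g)$ satisfies $1\le\abs{\omega}\le e^\pi$. The first inequality follows from (H2) and the identities
\[
gv''=V'-\frac{g'}gV,\qquad i\,\frac{g'}gV=\frac{(\omega V)'}\omega-V' .
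\]

For the second one, use (H2) to choose $U\in H^p$ with $U'=gv''$. By (H3), it suffices to prove that
\begin{equation}
\label{Eq:Pointwise}
\abs{g(z)v'(z)}\lesssim v^*(x)+U^*(x).
\end{equation}
This is clear if $\abs{g(z)}\le y$. Otherwise let $z_1=x+iy_1$ be the first point above $z$ with $\abs{g(z_1)}=y_1$. For $\zeta$ in the segment $[z,z_1]$, put $\sigma(\zeta)=\int_{[z,\zeta]}\abs{g'}$. On this segment $\eta\le\abs{g(\zeta)}$, so by \eqref{Eq:Variation},
\[
\abs{g(z)}+\sigma(\zeta)\le\abs{g(\zeta)}+2\sigma(\zeta)\lesssim\abs{g(\zeta)} .
\]
It follows that $\abs{g(z)}\lesssim\abs{g(z_1)}=y_1$, and that
\[
\int_{[z,z_1]}\frac{\abs{g'}}{\abs{g}^2}\lesssim\int_0^\infty\frac{d\sigma}{(\abs{g(z)}+\sigma)^2}=\frac1{\abs{g(z)}} .
\]
Now \eqref{Eq:Pointwise} follows on multiplying by $g(z)$ the identity
\[
v'(z)=v'(z_1)-\frac{U(z_1)}{g(z_1)}+\frac{U(z)}{g(z)}-\int_z^{z_1}\frac{Ug'}{g^2}\,d\zeta . \qedhere
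\]
\end{proof}

By Lemma~\ref{Lemma:Regular}, for $t>0$ the function $\phi_t$ has a vertical limit $\phi_t(x)=\alpha_t(x)-i\beta_t(x)$ at every real point. It is $O(1+\abs{x})$ and non-zero almost everywhere. By Fatou's lemma, $\beta_t/(1+x^2)$ is integrable. Let $\abs{\partial_x}=(-\partial_x^2)^{1/2}$, and
\[
S_t^*k=-\alpha_tk'-\beta_t\abs{\partial_x}k .
\]
Let $\mc{T}$ be the completion of $C_c^\infty(\R)$ in the norm $\sup(1+\abs{x})^3(\abs{k}+\abs{k'}+\abs{k''})$. The formula
\[
\abs{\partial_x}k(x)=\frac1{2\pi}\int_{\R}\frac{2k(x)-k(x+s)-k(x-s)}{s^2}\,ds
\]
shows that $\bigl|\abs{\partial_x}k(x)\bigr|\lesssim\norm{k}_{\mc{T}}/(1+x^2)$. So $S_t^*$ maps $\mc{T}$ boundedly into $L^1\cap L^\infty$. Thus for every $f\in E_p$, the functional $k\mapsto\int fS_t^*k$ is a distribution, which we denote by $\partial_x(\alpha_tf)-\abs{\partial_x}(\beta_tf)$.

\begin{Thm}
\label{Thm:Maximal}
Let $t>0$ and $1<p\le\infty$. Then
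\[
A_tf=\partial_x(\alpha_tf)-\abs{\partial_x}(\beta_tf),
\]
and $\Dom(A_t)$ consists of all $f\in E_p$ for which this distribution belongs to $E_p$. For $p=1$ the same is true of $\overline{A_t}$.
\end{Thm}

\begin{proof}
Let $\hat A$ be the maximal operator described in the statement; it is closed. We have to show that $\hat A=B_{\phi_t}$ for $1\le p\le\infty$.

Write $k\in C_c^\infty$ as $k_++k_-$, where $k_+=-\frac1{2\pi i}G_k$ is analytic in $\C^+$ and $k_-$ is analytic in $\C^-$. Then $S_t^*k=-\phi_tk_+'-\overline{\phi_t}k_-'$. The derivatives $k_\pm'$ are $O((1+\abs{z})^{-2})$, so the first term is in $H^2$, and so is the conjugate of the second. For $z\in\C^+$, Cauchy's formula gives
\[
\int_{\R}r_z\,S_t^*k=2\pi i\,\phi_t(z)k_+'(z)=\int_{\R}\phi_t(z)\,r_z^2\,k .
\]
So $\hat A=B_{\phi_t}$ on $\mc{D}$, and therefore $\hat A$ extends $B_{\phi_t}$. Since $I-B_{\phi_t}$ is surjective, it remains to show that $I-\hat A$ is injective.

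Suppose that $\hat Af=f$. For $k\in\mc{T}\cap H^2$ we have $\abs{\partial_x}k=-ik'$, so
\begin{equation}
\label{Eq:Annihilate}
\int_{\R}f\,(k+\phi_tk')=0 .
\end{equation}
Fix $\zeta\in\C^+$. Let $\set{\Psi_s}$ be the composition semigroup of $\phi_t$, and put
\[
v(z)=(z-\bar\zeta)^{-2},\qquad u=\int_0^\infty e^{-s}\,v\circ\Psi_s\,ds .
\]
By \eqref{Eq:Composition}, $u\in H^1\cap H^\infty$. Since $\partial_s\Psi_s=-\phi_t\Psi_s'$, we have $u+\phi_tu'=v$. Let $u_\eps=u(\cdot+i\eps)$. By \eqref{Eq:Variation}, $\abs{\phi_t(x)}\lesssim\abs{\phi_t(x+i\eps)}+\eps/t$. Hence
\begin{equation}
\label{Eq:Dominated}
\abs{\phi_t(x)u_\eps'(x)}\lesssim v^*(x)+(1+1/t)\,u^*(x)\in L^{p'} .
\end{equation}
Apply \eqref{Eq:Annihilate} to $k=\theta_Ru_\eps$, where $\theta_R(z)=(iR/(z+iR))^4$. As $R\to\infty$, we have $\theta_R\to1$ and $\phi_t\theta_R'\to0$, pointwise and boundedly. So $\int f\,(u_\eps+\phi_tu_\eps')=0$. As $\eps\to0$, the function $u_\eps+\phi_tu_\eps'$ tends to $v$ almost everywhere, and \eqref{Eq:Dominated} gives $\int fv=0$. The same argument applies to $\bar f$. Since $\zeta$ is arbitrary, $\nabla\tilde f=0$, and so $f=0$.
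\end{proof}

In the following examples $t>0$ and $1<p<\infty$.

\begin{Example}[Finite variance]
Suppose that $\mu_1$ has mean $\alpha$ and variance one. Then $\abs{G_\rho}^2\le J$, so $\abs{\phi_t-\alpha}\le t^{-1/2}$. By Theorem~\ref{Thm:Sobolev},
\[
W^{1,p}\subset\Dom(A_t),\qquad\norm{A_tf}_p\lesssim(\abs{\alpha}+t^{-1/2})\norm{f'}_p .
\]
Thus the second derivative required in \cite{Ans13} is not needed. If $\alpha^2t>1$, then $\abs{\phi_t}$ is also bounded below, and $\Dom(A_t)=W^{1,p}$.
\end{Example}

\begin{Example}[Free stable processes]
Let $\phi(z)=cz^\theta$, $-1\le\theta<1$, where $c$ is such that $\phi\in\mc{N}$ and $\rho\ne0$. The free Brownian motion has $\theta=-1$, and the Cauchy process has $\theta=0$. We claim that
\[
\Dom(A_t)=\set{f\in L^p:(1+\abs{x})^\theta f'\in L^p}.
\]
By homogeneity $\int a^{-2}d\rho=\infty$, so $J(w)\to\infty$ as $w\to0$, and $F_t$ is bounded away from zero. By the equation for $F_t$ and Lemma~\ref{Lemma:Regular}, $\abs{F_t(z)}$ is then comparable to $\abs{z+i}$, and $\abs{\phi_t(z)}$ to $\abs{z+i}^\theta$. So $f=u+\bar v$ is in the domain if and only if $(z+i)^\theta u'$ and $(z+i)^\theta v'$ lie in $H^p$. This clearly implies the stated condition.

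Conversely, that condition is preserved by the Hilbert transform $H$. Indeed, let $k_n$ be a smooth cut-off to a neighborhood of the region $1+\abs{x}\sim2^n$. On this region $(Hf)'=H((k_nf)')+O(2^{-n}Mf)$, and we multiply by $2^{n\theta}$ and sum the $p$th powers of the norms. So $u$ satisfies the condition. Then $u/(z+i)\in H^p\cap W^{1,p}$, whence $u'/(z+i)\in H^p$, and $(z+i)^\theta u'\in H^p$ by Smirnov's theorem. The same applies to $v$.
\end{Example}

\subsection{Free L{\'e}vy processes of the second kind}

For a process of the second kind, the functions $F_{\mu_t}$ form a continuous composition semigroup, and the transition operators are $\mc{K}_{F_{\mu_t}}$; see \cite{Bia98} and Section~4.4 of \cite{Ans13}. So the generator is $B_\phi$ for some $\phi\in\mc{N}$, and Theorem~\ref{Thm:Monotone} gives its exact domain. The functions $\phi$ which occur in this way were parametrized by Biane \cite{Bia19}.

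\subsection{The backward equation}

For a process of the first kind, the domains found above are the natural spaces for the non-autonomous Cauchy problem.

\begin{Prop}
Let $1<p\le\infty$, $t>0$ and $f\in\Dom(A_t)$. Then for $s\le t$,
\[
\mc{K}_{s,t}f\in\Dom(A_s),\qquad\norm{A_s\mc{K}_{s,t}f}_p\le\norm{A_tf}_p .
\]
The function $u(s)=\mc{K}_{s,t}f$ is the unique solution in $C^1([0,t],E_p)$ of the problem $u'(s)=-A_su(s)$, $u(t)=f$.
\end{Prop}

\begin{proof}
Let $\nu_a$ be the probability measure with Cauchy transform $1/(F_{s,t}-a)$. Define a Markov operator by
\[
Ng(a)=\int_{\R}\int_{\R}\int_0^1g(\tau b+(1-\tau)c)\,d\tau\,d\nu_a(b)\,d\nu_a(c).
\]
Then $Nr_z^2=r_{F_{s,t}(z)}^2$. Hence $\int_{a_1}^{a_2}Nk'=\mc{K}_{s,t}k(a_2)-\mc{K}_{s,t}k(a_1)$ for $k\in\mc{D}$. This identity extends to $W^\infty$ by density, and then, by cutting off and bounded convergence, to a primitive of any $g\in C_c^\infty$. For $g\ge0$ it gives $\int Ng\le\int g$. So $N$ does not increase $L^p$ norms.

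Since $\phi_s\circ F_{s,t}=\phi_t$ and $F_{s,t}(z)=z-(t-s)\phi_t(z)$, for $f\in\mc{D}$ we have
\[
-\partial_s\mc{K}_{s,t}f=A_s\mc{K}_{s,t}f=NA_tf .
\]
If $f_n\in\mc{D}$ converge to $f$ in the graph norm of $A_t$, then $\mc{K}_{s,t}f_n$ and $A_s\mc{K}_{s,t}f_n$ converge uniformly in $s$. As each $A_s$ is closed, everything except uniqueness follows. Finally, let $u$ be any solution. Then $s\mapsto\mc{K}_{s_0,s}u(s)$ is continuous on $[s_0,t]$, with right derivative $\mc{K}_{s_0,s}(A_su(s)+u'(s))=0$. So $u(s_0)=\mc{K}_{s_0,t}f$.
\end{proof}

\section{Generators on $L^1$}
\label{Section:L1}

\begin{Thm}
\label{Thm:L1}
There is a free L{\'e}vy process of the first kind, with $\mu_1$ of mean zero and variance one, such that for every $t\ge0$ the generator $A_t$ on $L^1(\R)$ is not closed.
\end{Thm}

\begin{proof}
Let $\set{c_n}$ be an enumeration of the positive rationals. Choose $0<x_1<x_2<\dots$ tending to infinity so fast that $\sum c_n/x_n<\infty$, and put
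\[
\frac1{\phi(z)}=z+\sum_n\frac{c_n}{x_n-z} .
\]
Then $\phi$ maps $\C^+$ to $\C^-$ and $iy\,\phi(iy)\to1$. So $\phi=G_\rho$ for a probability measure $\rho$, and $\mu_1$ has mean zero and variance one.

Fix $t\ge0$, and suppose that $A_t$ is closed on $L^1$. By the uniform boundedness principle, there is a constant $C$ such that
\begin{equation}
\label{Eq:UBP}
\norm{\mc{K}_{t,t+h}f-f}_1\le Ch\,(\norm{f}_1+\norm{A_tf}_1),\qquad f\in\Dom(A_t),\quad0<h\le1 .
\end{equation}
Fix $h \le 1$ with $Ch<1$, and then $n$ such that $c=c_n-t$ lies in $(0,h)$. Near $x_n$ the function $\phi$ is analytic and real on the real line, with $\phi(x_n)=0$ and $\phi'(x_n)=-1/c_n$. So $w+t\phi(w)$ fixes $x_n$, and has derivative $c/c_n>0$ there. Its local inverse preserves the upper half-plane, and therefore coincides with $F_t$. Thus $\phi_t$ is also analytic and real near $x_n$, and
\[
\phi_t(x_n+z)=-z/c+O(\abs{z}^2).
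\]
Since $\Vert r_{x_n+iy}^2\Vert_1=\pi/y$, it follows that in $L^1$,
\[
A_te_{x_n+iy}=\frac yc\,\partial_ye_{x_n+iy}+O(y),\qquad y\to0 .
\]
For small $\delta > 0$, consider the probability densities
\[
f_\delta=\frac1{\abs{\log\delta}}\int_{\delta^2}^\delta e_{x_n+iy}\,\frac{dy}y .
\]
As $A_t$ is closed, $f_\delta\in\Dom(A_t)$, and $\norm{A_tf_\delta}_1\le(2/c+O(\delta))/\abs{\log\delta}$. This tends to $0$ as $\delta\to0$, while the mass of $f_\delta$ concentrates at $x_n$.

On the other hand, $-h\,\Im\phi_t(w)/\Im w\to h/c>1$ as $w\to x_n$. By Lemma~\ref{Lemma:Restart}, the range of $F_{t,t+h}$ therefore omits a neighborhood of $x_n$. The density $\mc{K}_{t,t+h}f_\delta$ is an average of Poisson kernels $e_w$ with $w$ in this range, so it is bounded near $x_n$, uniformly in $\delta$. Hence $\norm{\mc{K}_{t,t+h}f_\delta-f_\delta}_1\to2$. Now \eqref{Eq:UBP} gives $2\le Ch$, a contradiction.
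\end{proof}

\begin{thebibliography}{Ans15}

\bibitem[Ans13]{Ans13}
M.~Anshelevich, \emph{Generators of some non-commutative stochastic processes}, Probab. Theory Related Fields \textbf{157} (2013), 777--815; arXiv:1104.1381.

\bibitem[Ans15]{Ans15}
M.~Anshelevich, \emph{Free evolution on algebras with two states II}, Pacific J. Math. \textbf{276} (2015); arXiv:1204.0289.

\bibitem[BB78]{BB}
D.~B{\'e}koll{\'e} and A.~Bonami, \emph{In{\'e}galit{\'e}s {\`a} poids pour le noyau de Bergman}, C. R. Acad. Sci. Paris S{\'e}r. A \textbf{286} (1978), 775--778.

\bibitem[BV93]{BV}
H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem[Bia97]{Bia97}
P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem[Bia98]{Bia98}
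P.~Biane, \emph{Processes with free increments}, Math. Z. \textbf{227} (1998), 143--174.

\bibitem[Bia19]{Bia19}
P.~Biane, \emph{Nonlinear free L{\'e}vy-Khinchine formula and conformal mapping}, arXiv:1908.00755.

\bibitem[Bry09]{Bryc}
W.~Bryc, \emph{Markov processes with free Meixner laws}, arXiv:0910.1061.

\bibitem[BW13]{BW}
W.~Bryc and J.~Weso{\l}owski, \emph{Infinitesimal generators of $q$-Meixner processes}, arXiv:1309.3528.

\bibitem[Cal65]{Cal}
A.~P. Calder{\'o}n, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem[ESS19]{ESS}
M.~Elin, D.~Shoikhet, and T.~Sugawa, \emph{Geometric properties of the nonlinear resolvent of holomorphic generators}, arXiv:1901.02142.

\bibitem[EN00]{EN}
K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem[FS71]{FS}
C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

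\bibitem[FHS20]{FHS}
U.~Franz, T.~Hasebe, and S.~Schlei{\ss}inger, \emph{Monotone increment processes, classical Markov processes, and Loewner chains}, Dissertationes Math. \textbf{552} (2020); arXiv:1811.02873.

\bibitem[FM04]{FM}
U.~Franz and N.~Muraki, \emph{Markov property of monotone L{\'e}vy processes}, arXiv:math/0401390.

\bibitem[Gar81]{Gar}
J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem[HSS23]{HSS}
I.~Hotta, S.~Schlei{\ss}inger, and T.~Sugawa, \emph{Nonlinear resolvents and decreasing Loewner chains}, arXiv:2303.16489.

\bibitem[Pom92]{Pom}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Ste70]{Ste}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Wan26]{Wang}
Y.~Wang, \emph{Classical free Brownian motion from the finite free heat flow}, arXiv:2611.36844.

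\end{thebibliography}

\end{document}
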